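\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{N_{\mathrm{bl}}}

\begin{document}
\title{Minimal alphabets for parallel addition in algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to Frougny, Pelantov\'a and Svobodov\'a, of finding the least number $N(\beta)$ of consecutive integer digits with which addition in an algebraic base $\beta$ can be performed in parallel. For every base that admits parallel addition, we prove that $N(\beta)$ is computable and that it agrees, up to a factor $3$, with a covering number of a family of circulant lattices. Furthermore, $N(\beta)$ is at most the sum of the absolute values of the coefficients of the minimal polynomial. This bound is attained whenever all non-zero coefficients, except possibly the first or the last one, have the same sign. In particular, the $d$-bonacci base requires exactly $d+1$ digits.
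\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
When two numbers are added in the decimal system, a carry may travel through all positions. Avizienis \cite{Avi61} observed that this can be avoided by allowing more digits than necessary. With the digits $-6,\ldots,6$, each digit of the sum can be read off from a window of fixed length, and all of them can be computed at the same time. The corresponding algorithm for base $2$ and the digits $-1,0,1$ is due to Chow and Robertson \cite{CR78}. Such \emph{parallel additions} are used inside fast algorithms for multiplication and division. Since additional digits make storage and comparison more expensive, one wants to keep the alphabet small.

For a real or complex base $\beta$, parallel addition on some alphabet of consecutive integers is possible if and only if $\beta$ is an algebraic number without conjugates on the unit circle (cf.\ \cite{FPS11,FHPS14}). The construction in \cite{FPS11} needs a multiple of the minimal polynomial $f$ with a dominant coefficient, and it yields large alphabets. This led Frougny, Pelantov\'a and Svobodov\'a \cite{FPS13} to the problem of determining the least possible number $N(\beta)$ of digits. For algebraic integers they proved $N(\beta)\ge|f(1)|$, and $N(\beta)\ge|f(1)|+2$ if $\beta>1$. Optimal algorithms have been constructed case by case for integer and rational bases, real roots of integers, quadratic Pisot numbers and a few complex bases (cf.\ \cite{FPS13,FHPS14}). Legersk\'y and Svobodov\'a \cite{LS18} obtained further examples by a computer search, which also allows digits in $\Z[\beta]$. Their method is restricted to expanding algebraic integers, and it may fail even when a parallel algorithm exists.

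Here we treat all bases at once. We show that it is decidable whether a given alphabet in $\Z[\beta]$ allows parallel addition, so that $N(\beta)$ can be computed. Then we determine $N(\beta)$ up to a factor $3$ by a covering problem in which locality plays no role. For the addition in blocks introduced by Kornerup \cite{Kor99} we obtain the factor $2$, which is best possible. Finally, we prove that $N(\beta)$ never exceeds the length of $f$, and that equality holds for large classes of bases of every degree. We do not obtain a closed formula valid for all bases.

Our arguments rest on a finite automaton which keeps track of the carries, as in \cite{Fro92}, and on the summable inverse of $f$. The latter is the fundamental homoclinic point of algebraic dynamics, where it serves to construct symbolic covers (cf.\ \cite{LS99,Sch00}). For notions from symbolic dynamics we refer to \cite{LM95}.

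\section{Digit set conversions and their carries}\label{sec:conversions}

\subsection{Setting}
Let $\beta$ be an algebraic number with $|\beta|>1$ and without conjugates of modulus~$1$. Let
\begin{equation*}
f(X)=f_0+f_1X+\cdots+f_dX^d\in\Z[X]
\end{equation*}
be its minimal polynomial, with coprime coefficients, and let $L=\sum_i|f_i|$ be the \emph{length} of~$f$. We identify a sequence $w=(w_n)_{n\in\Z}$ with the series $\sum_nw_nX^n$ and write $*$ for convolution; thus $(f*w)_n=\sum_if_iw_{n-i}$. The Laurent expansion $g$ of $1/f$ on the unit circle has real, exponentially decreasing coefficients, and
\begin{equation*}
f*(g*w)=g*(f*w)=w\quad\mbox{for every bounded sequence } w.
\end{equation*}
If $\beta$ is \emph{expanding}, i.e., all its conjugates lie outside the unit circle, then $g_n=0$ for $n<0$.

An \emph{alphabet} is a finite subset of $\Z[\beta]$ containing $0$. Let $A,B$ be alphabets and let $\sigma$ denote the shift. A map $\varphi:B^\Z\to A^\Z$ is \emph{local} if it commutes with $\sigma$ and there is a $t$ such that $\varphi(w)_n$ is determined by $w_{n-t},\ldots,w_{n+t}$. It is a \emph{conversion} from $B$ to $A$ if, in addition, $\varphi(0)=0$ and
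\begin{equation*}
\sum_n\varphi(w)_n\beta^n=\sum_nw_n\beta^n\quad\mbox{for all finitely supported } w\in B^\Z.
\end{equation*}
We say that $A$ \emph{allows parallel addition} if there is a conversion from $A+A$ to $A$. If we only require that $\varphi$ commutes with $\sigma^k$ for some $k\ge1$, then we speak of \emph{block local} maps, \emph{block conversions} and \emph{block parallel addition}. We denote by $N(\beta)$ and $\Nb(\beta)$ the least cardinality of an alphabet $A\neq\{0\}$ of consecutive integers which allows parallel addition and block parallel addition, respectively.

If such an alphabet is given, then we may assume that $1\in A$, replacing $A$ by $-A$ otherwise. A sequence in $\{0,\ldots,K\}^\Z$ is the sum of the $K$ indicator sequences of its level sets $\{n:w_n\ge j\}$. Adding these one after the other, we obtain
\begin{equation}\label{eq:iterate}
\mbox{a (block) conversion from $\{0,\ldots,K\}$ to $A$, for every $K\ge1$.}
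\end{equation}

For each digit $a$ we fix a polynomial $p_a\in\Z[X]$ with $p_a(\beta)=a$, taking $p_a=a$ if $a\in\Z$. For a sequence $w$ of digits we set $\widehat w=\sum_np_{w_n}(X)X^n$. This is a bounded sequence of integers, and $\widehat w=w$ for integer digits.

\begin{lemma}\label{l:carry}
A (block) local map $\varphi:B^\Z\to A^\Z$ with $\varphi(0)=0$ is a (block) conversion if and only if there is a (block) local map $w\mapsto h$, with integer values and $0\mapsto0$, such that $z=\varphi(w)$ satisfies
\begin{equation}\label{eq:carry}
\widehat w-\widehat z=f*h\quad\mbox{for all } w\in B^\Z.
\end{equation}
\end{lemma}

\begin{proof}
If such a map exists and $w$ has finite support, then \eqref{eq:carry} is an identity of Laurent polynomials, which we evaluate at $\beta$. Conversely, let $\varphi$ be a (block) conversion and put $h=g*(\widehat w-\widehat z)$. If $w$ has finite support, then $h$ is a Laurent polynomial with integer coefficients by Gauss' lemma. These $w$ are dense in $B^\Z$, and $h_n$ is a continuous function of~$w$. Hence $h_n$ is always an integer. A continuous integer valued function on $B^\Z$ depends on finitely many coordinates only.
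\end{proof}

We call $h$ the \emph{carry sequence} of $w$.

\subsection{Decidability of parallel addition}
In this subsection we prove the following theorem.

\begin{theorem}\label{thm:decidable}
There is an algorithm which decides, given $f$ and an alphabet $A\subset\Z[\beta]$, whether $A$ allows parallel addition. In particular, $N(\beta)$ is computable from $f$.
\end{theorem}

Fix alphabets $A$ and $B$. We can compute an integer $H$ with $\|g*(\widehat w-\widehat z)\|_\infty\le H$ for all $w\in B^\Z$, $z\in A^\Z$. Every bounded solution $h$ of \eqref{eq:carry} then satisfies $\|h\|_\infty\le H$. The triples
\begin{equation*}
(w,z,h)\in(B\times A\times\{-H,\ldots,H\})^\Z\quad\mbox{with}\quad\widehat w-\widehat z=f*h
\end{equation*}
form a shift of finite type. We regard them as the bi-infinite paths in a finite automaton~$\mathcal C$, whose states are blocks of a fixed length, and we call $w$ the \emph{label} of the path. By Lemma~\ref{l:carry}, a conversion from $B$ to $A$ is the same as a local rule which assigns to each $w\in B^\Z$ a path with label $w$, and the path $(0,0,0)$ to $w=0$.

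For a word $u$ over $B$, let $\mu(u)$ be the Boolean matrix which has the entry $1$ at $(q,q')$ if and only if a path with label $u$ leads from $q$ to $q'$. These matrices form a finite monoid. Choose $E\ge1$ such that all $\mu(u)^E$ are idempotent. By Ramsey's theorem for triangles, we can compute an $R\ge2$ such that every word of length $R$ has a factor $u_1u_2$ with non-empty $u_1,u_2$ and $\mu(u_1)=\mu(u_2)=\mu(u_1u_2)$. For such a factor we have
\begin{equation}\label{eq:ramsey}
\mu(u_1)=\mu(u_2)=\mu(u_1)^E.
\end{equation}

Let $P$ be the set of sequences in $B^\Z$ having a period at most $R$. A \emph{selection} assigns to each $w\in P$ a path $s(w)$ with label $w$, such that $s(\sigma w)=\sigma s(w)$ and $s(0)=(0,0,0)$. We call it \emph{connected} if the following holds: whenever $w\in B^\Z$ agrees with $w^-\in P$ near $-\infty$ and with $w^+\in P$ near $+\infty$, some path with label $w$ agrees with $s(w^-)$ near $-\infty$ and with $s(w^+)$ near $+\infty$.

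For a word $u$ with $1\le|u|\le R$, let $q(u)$ be the state which the path $s(\cdots uuu\cdots)$ visits between two copies of $u$. Since $\mu(u)^{jE}=\mu(u)^E$ for all $j\ge1$, considering $w=\cdots uu\,v\,u'u'\cdots$ shows that $s$ is connected if and only if
\begin{equation}\label{eq:connected}
\big(\mu(u)^E\mu(v)\mu(u')^E\big)_{q(u),q(u')}=1
\end{equation}
for all words $v$ and all $u,u'$ with $1\le|u|,|u'|\le R$.

The next proposition and its proof adapt the strong periodic point condition of Salo and T\"orm\"a \cite{ST15} for right inverses of block maps. We give the details because the image of the zero sequence has to be prescribed.

\begin{prop}\label{p:criterion}
A conversion from $B$ to $A$ exists if and only if there is a connected selection.
\end{prop}

\begin{proof}
The restriction of a conversion to $P$ is a selection, which is connected by locality.

Let now $s$ be a connected selection. By Krieger's marker lemma \cite[Lemma~10.1.8]{LM95}, there is a local rule which marks some positions of each $w\in B^\Z$ in such a way that distinct markers have distance at least $R$, and that $w_{n-R}\cdots w_{n+R}$ has a period less than $R$ whenever there is no marker in $(n-R,n+R)$. Put $D=(E+1)R$. Let $i<j$ be consecutive markers, where $i=-\infty$ and $j=\infty$ are allowed, and call the gap between them \emph{long} if $j-i>2D$. Two sequences with periods less than $R$ are equal if they agree in $2R$ consecutive positions. Therefore $w$ agrees on a long gap $[i,j]$ with a unique $w^*\in P$.

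We first prescribe parts of a path with label $w$. For each marker $i$ we choose, by a fixed rule, a factor $u_1u_2$ of $w_i\cdots w_{i+R-1}$ satisfying \eqref{eq:ramsey}, and we prescribe the state $q(u_1)$ between $u_1$ and $u_2$. For each long gap we prescribe the path $s(w^*)$ on $[i+D,j-D)$.

The remaining intervals have bounded length. Consider one of them. The states at its ends are of the form $q(u)$ and $q(u')$, and its label begins with a word with matrix $\mu(u)^E$. Indeed, this word is $u_2$ if the left end comes from a marker, and it is $u^E$, with $u$ a period of $w^*$, if the left end comes from a long gap. In the same way, the label ends with a word with matrix $\mu(u')^E$. These two words do not overlap, by the spacing of the markers and the choice of $D$. Thus \eqref{eq:connected} provides a path through the interval, which we choose as a function of the label and the two states.

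The resulting rule is local. The zero sequence is invariant under $\sigma$ and hence has no markers, so it receives the path $s(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Take $B=A+A$. There are finitely many selections, and \eqref{eq:connected} has to be checked only for the finitely many matrices $\mu(v)$. Hence the condition in Proposition~\ref{p:criterion} is decidable. There are $N$ alphabets consisting of $N$ consecutive integers, and $N(\beta)$ is finite by \cite{FPS11} or by Theorem~\ref{thm:length} below.
\end{proof}

\section{Order of magnitude of the number of digits}\label{sec:order}
In this section we compare $N(\beta)$ and $\Nb(\beta)$ with two covering numbers. Let $\rho$ be the least $N$ such that, for every $n\ge1$, each integer sequence $w$ of period $n$ can be written as
\begin{equation}\label{eq:cover}
w=z+f*h,\qquad z\in\{0,\ldots,N-1\}^\Z,
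\end{equation}
with an integer sequence $h$ of period $n$. In other words, the cube $\{0,\ldots,N-1\}^n$ has to meet every coset of the lattice spanned in $\Z^n$ by the cyclic shifts of $f$. Let $\rho_\infty$ be the least $N$ such that each bounded integer sequence $w$ has the form \eqref{eq:cover} with a bounded integer sequence $h$. Both numbers remain the same if $\{0,\ldots,N-1\}$ is replaced by a translate. Adding a constant multiple of $f(1)\ne0$ to $w$, we also see that it suffices to consider $w\ge0$.

In \eqref{eq:cover} we have $h=g*(w-z)$, so that $h$ is bounded in terms of $\|w\|_\infty$ and $N$. We may therefore pass to pointwise limits, which gives $\rho_\infty\le\rho$. From \eqref{eq:iterate} and Lemma~\ref{l:carry} we get
\begin{equation}\label{eq:lower}
\rho\le N(\beta),\qquad\rho_\infty\le\Nb(\beta).
\end{equation}

The difficulty in reversing these inequalities is that the solution $h$ of \eqref{eq:cover} may depend on all of $w$; it need not have finite support when $w$ has. To overcome this we allow real sequences, which can be deformed continuously. If $y$ is a bounded sequence and $\chi:\Z\to[0,1]$, then the pointwise product $\chi y$ satisfies
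\begin{equation}\label{eq:cutoff}
\|f*(\chi y)-\chi\,(f*y)\|_\infty\le dL\,\|y\|_\infty\sup_n|\chi_{n+1}-\chi_n|.
\end{equation}
Put $r=\frac12\rho_\infty+\frac14$. We call a finite or infinite real word $y$ \emph{small} if $|\sum_if_iy_{n-i}|<r$ whenever all the letters $y_{n-d},\ldots,y_n$ are defined. Two real words of the same length are \emph{congruent} if their difference has integer letters. A concatenation of small words which begin and end with $0^d$ is again small.

The word $\eta$ in the following lemma plays a role similar to that of a magic word of a factor code, cf.\ \cite[\S9.1]{LM95}.

\begin{lemma}\label{l:magic}
There is a small finite word $\eta$, beginning and ending with $0^d$, such that for every finite real word $x$ the word $\eta x\eta$ is congruent to a small word beginning and ending with~$0^d$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of words in $\Z^d$ which occur in some finitely supported small sequence $y\in\R^\Z$. It contains $o=0^d$, and it is finite because $\|y\|_\infty\le r\|g\|_1$. For a finite real word $x$, define a Boolean matrix $T(x)$ on $Q$ by
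\begin{equation*}
T(x)_{s,t}=1\quad\mbox{if and only if}\quad syt\mbox{ is small for some $y$ congruent to $x$.}
\end{equation*}
A small word which begins and ends with elements of $Q$ can be extended on both sides to a finitely supported small sequence. Thus all its integer factors of length $d$ lie in $Q$, and we obtain $T(x)T(x')=T(x\,0^dx')$. Hence the matrices $T(x)$ form a finite semigroup $S$. By the definition of $Q$, for each $s\in Q$ some element of $S$ has the entry $1$ at $(o,s)$, and some element has the entry $1$ at $(s,o)$.

We show next that $T(x)\ne0$ for all $x$. Extend $x$ by zeros and apply \eqref{eq:cover}, with $N=\rho_\infty$, to $w=\lfloor f*x+\rho_\infty/2\rfloor$. Then $y=x-h$ is bounded and $\|f*y\|_\infty\le\rho_\infty/2<r$. Let $\chi$ be finitely supported and equal to $1$ on the positions of $x$ and on the $d$ positions on either side. If $\chi$ varies slowly enough, then $\chi y$ is small by \eqref{eq:cutoff}. Its two integer factors $s,t$ of length $d$ next to the positions of $x$ lie in $Q$ and satisfy $T(x)_{s,t}=1$.

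It follows that the minimal ideal of $S$ contains a matrix with the entry $1$ at $(o,o)$. Let $e=T(m)$ be an idempotent power of this matrix. Then $e_{o,o}=1$, and after replacing $m$ by a congruent word we may assume that $\eta=0^dm\,0^d$ is small. As $e$ is an idempotent in the minimal ideal of a finite semigroup, $eSe$ is a finite group with neutral element $e$. Distinct elements of this group are incomparable in the entrywise order. Indeed, if $a\le b$, then $c=a^{-1}b$ satisfies $e\le c\le c^2\le\cdots$, and some power of $c$ equals $e$; thus $c=e$.

Since smallness is an open condition, we have $T(x')\ge T(x)$ for all $x'\in\R^n$ sufficiently close to a given $x\in\R^n$. By the previous paragraph, the map $x\mapsto eT(x)e$ is therefore locally constant, hence constant on $\R^n$. We conclude that
\begin{equation*}
T(m\,0^dx\,0^dm)_{o,o}=\big(eT(x)e\big)_{o,o}=\big(eT(0^n)e\big)_{o,o}=1,
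\end{equation*}
which is the assertion.
\end{proof}

\begin{corollary}\label{c:rounding}
For every finitely supported real sequence $x$ there is a finitely supported integer sequence $k$ with $\|f*(x-k)\|_\infty<\rho_\infty+\frac12$.
\end{corollary}

\begin{proof}
Regard $x$ as a word of length $n$, and subtract the small word $\eta\,0^n\eta$ from the small word given by Lemma~\ref{l:magic}.
\end{proof}

Combining this with Proposition~\ref{p:criterion} gives the main result of this section.

\begin{theorem}\label{thm:order}
We have
\begin{equation*}
\rho\le N(\beta)\le\rho+2\rho_\infty\le3\rho\qquad\mbox{and}\qquad\rho_\infty\le\Nb(\beta)\le2\rho_\infty+1.
\end{equation*}
\end{theorem}

\begin{proof}
The lower bounds are given in \eqref{eq:lower}. Let $I$ be a set of $\rho$ consecutive integers containing~$0$, and put $A=I+\{-\rho_\infty,\ldots,\rho_\infty\}$, $B=A+A$. From each $\sigma$-orbit in $P$ we pick one sequence $w$. If $n$ is its least period, then $w=z+f*h$ with $z\in I^\Z$ and an integer sequence $h$, both of period $n$; for $w=0$ we take $z=h=0$. Shifting these triples defines a selection. We show that it is connected.

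Let $w\in B^\Z$ agree with $w^\pm\in P$ near $\pm\infty$, and let $s(w^\pm)=(w^\pm,z^\pm,h^\pm)$. Choose $\chi^\pm:\Z\to[0,1]$ with disjoint supports and equal to $1$ near $\pm\infty$, and put
\begin{equation*}
y=\chi^-(g*z^-)+\chi^+(g*z^+).
\end{equation*}
By \eqref{eq:cutoff} and $0\in I$, we can arrange that all entries of $f*y$ are within $\frac18$ of the convex hull of~$I$. Let $h^0$ be equal to $h^-$ at the negative positions and to $h^+$ at the others. Since $g*z^\pm=g*w^\pm-h^\pm$, the sequence $g*w-y-h^0$ agrees with $g*(w-w^\pm)$ near $\pm\infty$, and hence tends to $0$ in both directions. Write it as $x+\delta$, where $x$ has finite support and $\|f*\delta\|_\infty\le\frac18$. With $k$ as in Corollary~\ref{c:rounding} and $h=h^0+k$, we get
\begin{equation*}
z=w-f*h=f*y+f*(x-k)+f*\delta.
\end{equation*}
The entries of $z$ are integers within $\rho_\infty+\frac34$ of the convex hull of $I$, so $z\in A^\Z$. The path $(w,z,h)$ agrees with $s(w^\pm)$ near $\pm\infty$. By Proposition~\ref{p:criterion}, we obtain $N(\beta)\le\#A=\rho+2\rho_\infty$.

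For the last inequality, let $A=\{-\rho_\infty,\ldots,\rho_\infty\}$ and $B=A+A$. Truncate $g$ to a finitely supported sequence $\tilde g$ such that $x=\tilde g*w$ satisfies $\|w-f*x\|_\infty\le\frac14$ for all $w\in B^\Z$. Let $\ell$ be the length of $\eta$, and let $\bar\eta$ be the periodic sequence $\cdots\eta\eta\eta\cdots$ in which a copy of $\eta$ starts at~$0$. Write $x=x'+x''$, where $x'$ and $x''$ are supported on the intervals $[2j\ell,2(j+1)\ell)$ with even and odd $j$, respectively.

The sequence $\bar\eta+x'$ is a concatenation of words $\eta v\eta$ with $|v|=2\ell$, which occupy the intervals $[(2j-1)\ell,(2j+3)\ell)$ with even $j$. Replace each of them by a congruent small word as in Lemma~\ref{l:magic}, depending only on $v$, and leave it unchanged if $v=\eta\eta$. This gives a small sequence $y'$. In the same way, using the odd $j$, we obtain a small sequence $y''$ congruent to $\bar\eta-x''$. Then $h=x-y'+y''$ is an integer sequence. It is a block local function of $w$ and vanishes for $w=0$. Finally,
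\begin{equation*}
\|w-f*h\|_\infty\le\|w-f*x\|_\infty+\|f*y'\|_\infty+\|f*y''\|_\infty\le\rho_\infty+\tfrac34,
\end{equation*}
so $w\mapsto w-f*h$ is a block conversion from $B$ to $A$.
\end{proof}

In \cite{FHPS14}, block parallel addition was obtained with $2\lfloor\beta\rfloor+1$ digits for Pisot numbers having the positive finiteness property, and with $2|f_0|-1$ digits for bases of canonical number systems. At the price of two more digits, no finiteness assumption is needed.

\begin{corollary}\label{c:pisot}
If $\beta$ is a Pisot number, then $\Nb(\beta)\le2\lceil\beta\rceil+1$. If $\beta$ is expanding, then $\Nb(\beta)\le2|f_0|+1$.
\end{corollary}

\begin{proof}
We have to show that $\rho_\infty\le\lceil\beta\rceil$ and $\rho_\infty\le|f_0|$, respectively. By passing to limits, it suffices to solve \eqref{eq:cover} for finitely supported $w\ge0$.

If $\beta$ is a Pisot number, let $z$ be the greedy $\beta$-expansion of $\sum_nw_n\beta^n$, cf.\ \cite{Sch00}. Then $v=w-z$ is bounded, vanishes near $+\infty$, and $\sum_nv_n\beta^n=0$. Since $f_d=\pm1$, the quotient $h=v/f$, expanded in decreasing powers of $X$, has integer coefficients. Division of $v$ by $X-\beta$ gives the bounded coefficients $-\sum_{j\le n}v_j\beta^{j-n-1}$, and division by $X-\gamma$ with $|\gamma|<1$ preserves boundedness. Thus $h$ is bounded.

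If $\beta$ is expanding, we start with $h_n=0$ near $-\infty$ and choose the $h_n$ successively such that $z_n=w_n-(f*h)_n$ lies in $[0,|f_0|)$. As $g$ is a power series, $h=g*(w-z)$ is bounded.
\end{proof}

\section{Exact number of digits}\label{sec:exact}
We now give an explicit algorithm, in which the carries are obtained by rounding the real quotient $g*w$. Rounding the exact quotient is the usual construction of symbolic covers in algebraic dynamics (cf.\ \cite{Sch00}). The additional observation is that, with a suitable threshold, an approximate quotient can be used without creating any further digit.

\begin{theorem}\label{thm:length}
We have $N(\beta)\le L$. More precisely, let $L^+$ be the sum of the positive coefficients of $f$ and $L^-=L-L^+$. If $\alpha\in(-1,0)$ is such that $\theta=\alpha f(1)\in\frac12+\Z$, then the $L$ integers in $(\theta-L^-,\theta+L^+)$ form an alphabet which allows parallel addition.
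\end{theorem}

\begin{proof}
Such an $\alpha$ exists because $f(1)$ is a non-zero integer. Let $A$ be the given set of integers and let $B\subset\Z$ be any alphabet. Put $\varepsilon=1/(4L)$, and truncate $g$ to a finitely supported sequence $\tilde g$ with $\|(g-\tilde g)*w\|_\infty\le\varepsilon$ for all $w\in B^\Z$. Define
\begin{equation}\label{eq:algorithm}
h_n=\lfloor(\tilde g*w)_n-\alpha\rfloor,\qquad z=w-f*h.
\end{equation}
These maps are local, and they send $0$ to $0$ since $\lfloor-\alpha\rfloor=0$. The entries of $y=g*w-h$ lie in $[\alpha-\varepsilon,\alpha+1+\varepsilon]$. Hence $z=f*y$ satisfies
\begin{equation*}
\theta-L^--\tfrac14\le z_n\le\theta+L^++\tfrac14.
\end{equation*}
As $z_n\in\Z$ and $\theta\in\frac12+\Z$, we get $z_n\in A$. In particular $0\in A$, and we may take $B=A+A$.
\end{proof}

The lattice in the definition of $\rho$ has index $\prod_{\zeta^n=1}|f(\zeta)|$, and the $n$-th root of this number tends to the Mahler measure $M(f)$. Together with Mahler's inequality $L\le2^dM(f)$, we obtain
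\begin{equation}\label{eq:mahler}
\max\{|f(1)|,M(f)\}\le\rho\le N(\beta)\le L\le2^dM(f).
\end{equation}
For the following bases the algorithm \eqref{eq:algorithm} uses the least possible number of digits. The lower bound refines the argument with constant sequences from \cite{FPS13}.

\begin{theorem}\label{thm:exact}
Suppose that the non-zero numbers among $f_1,\ldots,f_d$ all have the same sign, or that this holds for $f_0,\ldots,f_{d-1}$. Then $N(\beta)=L$.
\end{theorem}

\begin{proof}
If all non-zero coefficients have the same sign, then $L=|f(1)|$ and \eqref{eq:mahler} applies. The argument for the other cases only uses the relation $z=w-f*h$ and locality. Reversing the order of the positions and changing the sign of $f$ if necessary, we may therefore assume that $f_0=b>0$ and $f_1,\ldots,f_d\le0$. With $c=L-b$ we have $f(1)=b-c$ and $L=|f(1)|+2\min(b,c)$.

Let $A$ be an alphabet of consecutive integers with $1\in A$ which allows parallel addition, and take a conversion \eqref{eq:iterate} with $K\ge\#A$. The constant sequence $k$ has a constant carry $H_k$ and a constant image $a_k=k-f(1)H_k\in A$. There is a $k<K$ with $a_{k+1}\le a_k$. For $j=H_{k+1}-H_k$ we get $f(1)j=a_k-a_{k+1}+1>0$. Thus $j$ has the sign of $f(1)$, and $a_k-a_{k+1}+1\ge|f(1)|$. It remains to show that
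\begin{equation}\label{eq:wall}
\max A\ge a_k+\min(b,c),\qquad\min A\le a_{k+1}-\min(b,c).
\end{equation}

Let $w$ be equal to $k$ at the negative positions and to $k+1$ at the others, and let $w'$ be obtained by exchanging these two values. The carry sequence $h$ of $w$ equals $H_k$ near $-\infty$ and $H_{k+1}$ near $+\infty$; for the carry sequence $h'$ of $w'$ it is the other way round. The image $z$ of $w$ satisfies
\begin{equation}\label{eq:sandwich}
a_k-\big(f*(h-H_k)\big)_n\le z_n\le a_{k+1}-\big(f*(h-H_{k+1})\big)_n,
\end{equation}
and the same holds for $h'$ and the image of $w'$.

Suppose first that $b<c$, so $j<0$. For $t=h-H_k$ and the least $n$ with $t_n<0$ we have $(f*t)_n\le-b$. For $t=h'-H_{k+1}$ and the least $n$ with $t_n>0$ we have $(f*t)_n\ge b$. By \eqref{eq:sandwich}, this gives \eqref{eq:wall}.

Now let $b>c$, so $j>0$. The sequence $t=h-H_{k+1}$ equals $-j$ near $-\infty$ and has a maximum $\tau\ge0$. At the least $n$ with $t_n=\tau$ we have $(f*t)_n\ge b\tau-c(\tau-1)\ge c$. Similarly, $t=h'-H_k$ equals $j$ near $-\infty$ and has a minimum $\tau\le0$, and at the least $n$ with $t_n=\tau$ we have $(f*t)_n\le b\tau-c(\tau+1)\le-c$. Again \eqref{eq:wall} follows.
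\end{proof}

Some condition on the signs is necessary: for the Pisot root of $X^2-aX+b$ with $a-2\ge b\ge1$, already $a+b-1=L-2$ digits suffice (cf.\ \cite{FPS13,FHPS14}).

For rational bases, Theorem~\ref{thm:exact} recovers the value found in \cite{FPS13}. For positive rational bases, blocks do not help.

\begin{prop}\label{p:rational}
Let $a>b\ge1$ be coprime integers. Then $\Nb(a/b)=N(a/b)=a+b$, whereas $\rho_\infty\le\rho\le a$.
\end{prop}

\begin{proof}
We take $f=a-bX$. In a non-negative cyclic word we may subtract $a$ from a letter which is at least $a$ and add $b$ to the next letter. This decreases the sum of the letters, so the process stops, and $\rho\le a$.

Suppose that $A\ni1$ allows block parallel addition, with $\min A=m\le0$ and $\max A\le m+a+b-2$. Put $t_{-1}=-m$, and define $v_n\in\{0,\ldots,a-1\}$ and $t_n\in\Z$ for $n\ge0$ by
\begin{equation*}
v_n-at_n+bt_{n-1}=m+a-1.
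\end{equation*}
Let $w_n=w'_n=v_n$ for $n\ge0$, and $w_n=0$, $w'_n=K$ for $n<0$. Denote by $z,z'$ the images and by $h,h'$ the carry sequences under a block conversion \eqref{eq:iterate}. The power series $g$ has positive coefficients with sum $1/(a-b)$, so $h_{-1}\le t_{-1}<h'_{-1}$ if $K$ is large. If $n\ge0$ and $h_{n-1}\le t_{n-1}<h'_{n-1}$, then
\begin{equation*}
z_n\le m+a-1-a(h_n-t_n),\qquad z'_n\ge m+a+b-1-a(h'_n-t_n),
\end{equation*}
which forces $h_n\le t_n<h'_n$. Thus $h_n\ne h'_n$ for all $n\ge0$, contradicting locality.
\end{proof}

Taking $b=a-1$ shows that the factor $2$ in Theorem~\ref{thm:order} cannot be lowered, and that the factor $3$ cannot be replaced by a number less than $2$. We do not know its best value.

Among the bases covered by Theorem~\ref{thm:exact} are the Gaussian bases $-n+i$ with $n\ge1$, for which $N(\beta)=(n+1)^2+1$, and the following real bases.

\begin{corollary}
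If the minimal polynomial of $\beta$ is $X^d-t_1X^{d-1}-\cdots-t_d$ with integers $t_i\ge0$, then $N(\beta)=1+t_1+\cdots+t_d$. In particular, the $d$-bonacci base requires exactly $d+1$ digits.
\end{corollary}

For instance, \eqref{eq:algorithm} performs parallel addition in the Tribonacci base on $\{-1,0,1,2\}$ if $f=X^3-X^2-X-1$ and $\alpha=-\frac34$. For the smallest Pisot number, with $f=X^3-X-1$ and $\alpha=-\frac12$, it does so on $\{-1,0,1\}$.

\end{document}
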